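\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\Om}{\overline\Omega}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{Lifting Sobolev maps over homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected Lie group, $H$ a closed subgroup, and $\Omega\subset\R^m$ a bounded convex domain. For all $s>0$ and $1<p<\infty$, we decide whether every map in $W^{s,p}(\Omega,G/H)$ lifts to a map in $W^{s,p}(\Omega,G)$. This is always so if $sp<1$ or $sp\geq m$. In the remaining range it is so exactly when, for $k=\lfloor sp\rfloor$, the homomorphism
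\[
\pi_k(G)\to\pi_k(G/H)
\]
is onto and $\pi_j(G/H)$ is finite for all even $j\leq k$. We also solve the lifting problem for the three Hopf fibrations. Both results follow from theorems on general compact fibre bundles. The liftings are built by a multiscale selection scheme, in which each point inherits its value from an ancestor on the $k$-skeleton of a coarser grid.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
A continuous map $u$ from a convex domain $\Omega\subset\R^m$ into the base of a fibre bundle $\pi:E\to N$ can always be written as
\[
u=\pi\circ v,
\]
with $v$ continuous. Choosing a phase for a circle-valued map, orienting a line field and finding a moving frame for a field of planes are instances of this fact. The maps that occur in variational problems only have Sobolev regularity. The \emph{lifting problem} asks whether $v$ can then be found in the same Sobolev space $W^{s,p}$ as $u$.

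The answer is known when the fibre is discrete. Bourgain, Brezis and Mironescu \cite{BBM1} treated the covering $\R\to\Sp^1$, and Bethuel and Chiron \cite{BC} studied general coverings. Mironescu and Van Schaftingen \cite{MVS} settled the last case: for a nontrivial compact covering and $m\geq2$, liftings always exist unless $1\leq sp<2$. See \cite{VS1} for further results on noncompact coverings.

When the fibre has positive dimension, liftings are far from unique, and the difficulty is to select a good one. Bethuel and Chiron \cite{BC} considered the Hopf fibration $\Sp^3\to\Sp^2$ with $s=1$. They found liftings for $p<2\leq m$, for $p\geq m\geq 3$ and for $p>m=2$, and counterexamples for some other exponents. Bethuel \cite[Theorem 5]{Be} extended the counterexamples to all $2\leq p<m$, and recorded the case $p=m=2$ as an open question of \cite{BC}. Guerra, Lamy and Zemas \cite{GLZ} characterized the maps in $W^{1,2}(\mathbb B^3,\Sp^2)$ that lift. Moving frames of class $W^{1,2}$ are known to exist under a smallness assumption, by H\'elein \cite[Lemma 5.1.4]{He} for $m=2$ and by Appolloni and Sharp \cite{AS} for all $m$. We know of no earlier solution of the problem for the Hopf fibration when $s\neq1$, nor for general quotients of compact Lie groups, even when $s=1$.

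\subsection{Lifting over homogeneous spaces}
Our main purpose is to solve the lifting problem for all the bundles $G\to G/H$.

\medskip
\noindent\emph{Notations.} The following conventions hold in the whole paper.
\begin{itemize}
\item $\Omega$ is a nonempty bounded convex open subset of $\R^m$. After a translation and a dilation, $0\in\Omega$ and $\Om\subset B(0,1/4)$.
\item We fix $s>0$ and $1<p<\infty$, and set
\[
q:=sp,\qquad k:=\lfloor sp\rfloor,\qquad I:=\lfloor s\rfloor+1.
\]
\item $\pi:E\to N$ is a smooth fibre bundle, where $E$ and $N$ are compact connected submanifolds of $\R^\nu$ without boundary. The fibre $F$ may be disconnected. Since $E$ is connected, the conditions on homotopy groups stated below do not depend on base points.
\item $W^{s,p}(\Omega,N)$ is the set of maps in $W^{s,p}(\Omega,\R^\nu)$ with values in $N$ almost everywhere. A \emph{lifting} of $u$ is an $E$-valued map $v$ with $\pi\circ v=u$.
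\end{itemize}

\begin{defn}
The bundle has the \emph{$W^{s,p}$ lifting property} if every $u\in W^{s,p}(\Omega,N)$ has a lifting in $W^{s,p}(\Omega,E)$.
\end{defn}

\begin{thm}\label{ThmMain}
Let $G$ be a compact connected Lie group and $H$ a closed subgroup. The bundle $G\to G/H$ has the $W^{s,p}$ lifting property if $sp<1$ or $sp\geq m$. For $1\leq sp<m$, it has this property if and only if
\begin{enumerate}
\item[(i)] the homomorphism $\pi_k(G)\to\pi_k(G/H)$ is onto, and
\item[(ii)] the group $\pi_j(G/H)$ is finite for every even $j$ with $2\leq j\leq k$.
\end{enumerate}
\end{thm}

Here are the answers in the two cases discussed above.

\begin{cor}\label{CorExamples}
\emph{(a)} For $d\in\{2,4,8\}$, the Hopf fibration $\Sp^{2d-1}\to\Sp^d$ has the $W^{s,p}$ lifting property if and only if $sp<d$ or $sp\geq m$.

\emph{(b)} Let $3\leq l\leq n-3$. Every $W^{s,p}$ field of unoriented $l$-planes of $\R^n$ on $\Omega$ is spanned by the first $l$ columns of a map in $W^{s,p}(\Omega,SO(n))$ if and only if
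\[
sp<1,\qquad\text{or}\qquad 3\leq sp<4,\qquad\text{or}\qquad sp\geq m.
\]
\end{cor}

The lifting property can thus be lost, recovered and lost again as the regularity increases.

\subsection{An existence result for general bundles}
The positive half of Theorem \ref{ThmMain} comes from the next statement, which involves no group structure.

\begin{thm}\label{ThmExist}
The bundle $\pi:E\to N$ has the $W^{s,p}$ lifting property if $sp<1$ or $sp\geq m$. It also has this property if $1\leq sp<m$ and the following two conditions hold.
\begin{enumerate}
\item[(A)] The homomorphism $\pi_k(E)\to\pi_k(N)$ is onto.
\item[(B)] If $k\geq2$, the group $\pi_1(F)$ is finite. For $2\leq j\leq k-1$, the natural homomorphism $\pi_j(F)\to H_j(E;\R)$ has finite kernel.
\end{enumerate}
\end{thm}

A compact covering satisfies (A) and (B) as soon as $k\geq2$, so on convex domains this contains the existence theorem of \cite{MVS}.

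The proof starts from an idea of Bailleul, Brault and Coutin \cite{BBC}, who needed selections of finite $p$-variation of a H\"older set-valued map with nonconvex values. They choose the value at a dyadic time close to the value at its \emph{ancestor} in a coarser partition. This creates jumps, which they count one generation at a time. A lifting is a selection of $x\mapsto\pi^{-1}(u(x))$, but jumps are only admissible in $W^{s,p}$ for $sp<1$; in that range a dyadic construction was already used in \cite{BBM1}. We take as the ancestor of a point its radial projection onto the $k$-skeleton of the coarser grid. The discontinuities then have codimension $k+1>sp$, and the count over generations converges again.

The price is that the lifting has to be controlled on the $k$-skeleton. For this we use quantitative obstruction theory in the manner of Ferry and Weinberger \cite{FW} and of Chambers, Dotterrer, Manin and Weinberger \cite{CDMW}. We also owe to Van Schaftingen's work on the extension of traces \cite{VS2} the combination of generic grids of large ratio with finiteness of homotopy groups. Condition (B) allows infinite homotopy groups. These are handled by a flux bound that passes from each generation to the next.

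\subsection{Obstructions}
The negative half of Theorem \ref{ThmMain} also has a general form.

\begin{thm}\label{ThmObstr}
Let $1\leq sp<m$, and assume that $\pi:E\to N$ has the $W^{s,p}$ lifting property. Then \emph{(A)} holds. Moreover, for $2\leq j\leq k$, the composition
\begin{equation}\label{EqComposite}
\pi_j(N)\longrightarrow\pi_{j-1}(F)\longrightarrow H_{j-1}(F;\R)
\end{equation}
of the boundary and Hurewicz homomorphisms is zero.
\end{thm}

For an arbitrary bundle a gap remains between Theorems \ref{ThmExist} and \ref{ThmObstr}. We do not treat the endpoint $p=1$, nor obstructions caused by the topology of the domain.

\medskip
Theorem \ref{ThmExist} is proved in Section \ref{SecExist} and Theorem \ref{ThmObstr} in Section \ref{SecObstr}. Section \ref{SecHomog} deduces Theorem \ref{ThmMain} and Corollary \ref{CorExamples}. The classical facts of analysis that we use are collected in Appendix \ref{SecApp}, and we refer to \cite{Ha} for elementary homotopy theory.

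\section{Existence of liftings}\label{SecExist}

We fix $u\in W^{s,p}(\Omega,N)$ and work under the assumptions of Theorem \ref{ThmExist}. The construction depends on a large odd integer $M$ and a small number $\eta>0$, and we write
\[
t_n:=M^{-n}.
\]
We regularize $u$ at scale $t_n$ into a map $u_n$, and construct maps $w_n$ such that
\begin{itemize}
\item on most cubes of side $t_n$, called calm, $w_n$ lifts the projection of $u_n$ onto $N$;
\item away from the other cubes, $w_{n+1}$ is the point nearest to $w_n$ in the new fibre;
\item the number $\kappa_n$ of cubes that are not calm satisfies $\sum_n t_n^{m-q}\kappa_n<\infty$.
\end{itemize}
These properties force $w_n$ to converge to a lifting of class $W^{s,p}$.

Let $\rho$ be the nearest point retraction onto $N$, and let $\Gamma:=\{(\pi(e),e);\,e\in E\}$. By the tubular neighbourhood theorem, there are $\delta>0$ and $P\in C_c^\infty(\R^\nu\times\R^\nu,\R^\nu)$ such that
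\[
P(y,e)\text{ is the point of }\pi^{-1}(\rho(y))\text{ nearest to }e,\quad\text{whenever }\dist\big((y,e),\Gamma\big)<\delta.
\]
Using $\rho$ and $P$, one can approximate a continuous $N$-valued map on a finite polyhedron, or a continuous lifting of a Lipschitz map, by a Lipschitz one. No change is needed on a subpolyhedron where the map is already Lipschitz. We therefore take all maps and homotopies produced by topological arguments to be Lipschitz, with no a priori bound on their constants.

\subsection{Regularization and choice of the grids}
Choose $\varphi_\alpha\in C_c^\infty(\Omega)$ with $\int y^\beta\varphi_\alpha(y)\,dy=\delta_{\alpha\beta}$ for $|\alpha|,|\beta|\leq I$. For $x\in\Om$ and $0<t\leq1$, set
\[
\bar u(x,t):=\sum_{|\alpha|\leq I}x^\alpha\int u\big(x+t(y-x)\big)\varphi_\alpha(y)\,dy .
\]
This operation reproduces polynomials of degree at most $I$. Its kernel is supported in $\Omega\cap B(x,t)$, and its derivatives of order $i$ in $(x,t)$ are $O(t^{-m-i})$. Hence $t^i|D^i\bar u|$ is bounded for each $i$, and
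\begin{equation}\label{EqOsc}
\dist\big(\bar u(x,t),N\big)+t|\nabla_{x,t}\bar u(x,t)|\lesssim t^{-2m}\iint_{(\Omega\cap B(x,t))^2}|u(y)-u(y')|\,dy\,dy'.
\end{equation}

Let $\mu$ be the Minkowski functional of $\Omega$. Define $r:\R^m\to\Om$ by $r(x):=x$ on $\Om$ and $r(x):=x/\mu(x)^2$ elsewhere. This map is Lipschitz, and it is bi-Lipschitz on $[-1,1]^m\setminus\Omega$. We extend $\bar u$ by $\bar u(x,t):=\bar u(r(x),t)$ and set
\[
u_n:=\bar u(\cdot,t_n),\qquad U_n:=\rho\circ u_n\quad\text{where this is defined}.
\]
Let $\cU$ be the relatively open set of those $(x,t)\in\R^m\times(0,1]$ for which the left side of \eqref{EqOsc}, evaluated at $(r(x),t)$, is less than $\eta$.

For $a\in[-1/4,1/4]^m$, the cube $Q_0:=a+[-1/2,1/2]^m$ contains $\Om$. Divide it into closed cubes of side $t_n$, the cubes of \emph{generation} $n$. Their closed faces of all dimensions are called cells, and $X_n^j$ is the union of the cells of dimension at most $j$, with $X_n^{-1}=\emptyset$. A cube $Q$ of generation $n$ is \emph{tame} if
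\[
Q\times[t_{n+1},t_n]\subset\cU\qquad\text{and}\qquad\big(Q\cap X_{n+1}^{k-1}\big)\times(0,t_n]\subset\cU,
\]
and \emph{wild} otherwise. Let $\cT_n$ be the union of the tame cubes and $\omega_n$ the number of wild ones. If $Q$ is tame then, with constants independent of $M$, $\eta$ and $n$,
\begin{equation}\label{EqTame}
\operatorname{diam}\bar u\big(Q\times[t_{n+1},t_n]\big)\lesssim M\eta,\qquad t_n\Lip(u_n|_Q)+t_{n+1}\Lip(u_{n+1}|_Q)\lesssim\eta .
\end{equation}

\begin{lem}\label{LemGrid}
Let $M$ and $\eta$ be given. If $q\geq m$, then $\Om\times(0,t_{n_0}]\subset\cU$ for some $n_0$. If $q<m$, one can choose $a$ so that
\[
\sum_nt_n^{m-q}\omega_n<\infty
\]
and so that, for each $n$, one has $X_n^k\times(0,\varepsilon_n]\subset\cU$ for some $\varepsilon_n\in(0,t_n]$.
\end{lem}

\begin{proof}
Let $B_i$ be the set of $x\in[-1,1]^m$ with $(x,t)\notin\cU$ for some $t\in[t_{i+1},t_i]$. Let $p_0$ and $\cE$ be as in \eqref{EqEnergy}. Apply \eqref{EqOsc} and Jensen's inequality at the points of a maximal $t_i$-separated subset of $r(B_i)$. This shows that $B_i$ is covered by $N_i$ balls of radius $t_i$, where
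\[
N_it_i^{2m}\lesssim\iint_{y,y'\in\Omega,\ |y-y'|\leq2t_i}|u(y)-u(y')|^{p_0}\,dy\,dy' .
\]
In this proof the constants may depend on $M$ and $\eta$. Multiplying by $t_i^{-m-q}$ and summing gives
\begin{equation}\label{EqBadBalls}
\sum_it_i^{m-q}N_i\lesssim\cE(u,\Omega)<\infty .
\end{equation}
If $q\geq m$, it follows that $N_i=0$ for large $i$.

Let $q<m$, and choose $a$ uniformly at random. For $i\geq n$, a given ball of radius $t_i$ meets $X_n^j$ with probability $\lesssim(t_i/t_n)^{m-j}$. Since $k\leq q$, it follows from \eqref{EqBadBalls} that almost surely each $X_n^k$ meets only finitely many $B_i$. This gives $\varepsilon_n$.

If $Q$ is wild of generation $n$, then $Q$ meets $B_n$, or $Q\cap X_{n+1}^{k-1}$ meets some $B_i$ with $i>n$. The expectation of $\sum_nt_n^{m-q}\omega_n$ is therefore at most a constant times
\[
\sum_n\sum_{i\geq n}t_n^{m-q}N_i\Big(\frac{t_i}{t_n}\Big)^{m-k+1}=\sum_it_i^{m-q}N_i\sum_{n\leq i}\Big(\frac{t_i}{t_n}\Big)^{q-k+1}<\infty.\qedhere
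\]
\end{proof}

\subsection{Convergence of the projection scheme}

\begin{lem}\label{LemConv}
Assume $M\geq2\|DP\|_\infty$. Let $w_n,g_n,\chi_n$, for $n\geq n_0$, be smooth on $\Om$, with $0\leq\chi_n\leq1$, and suppose that
\begin{equation}\label{EqScheme}
w_{n+1}=P\big(u_{n+1},\,\chi_nw_n+(1-\chi_n)g_n\big).
\end{equation}
Suppose that $t_n^i(|D^i\chi_n|+|D^ig_n|)$ is bounded uniformly in $n$, for $i\leq I$. Suppose finally that there are measurable sets $Z_n\subset\R^m$ with $\sum_nt_n^{-q}|Z_n|<\infty$ such that, for $x\notin Z_n$,
\[
\chi_n=1,\quad\dist(u_n,N)<\delta\quad\text{and}\quad w_n\text{ lifts }U_n\qquad\text{on }\Om\cap B(x,t_n).
\]
Then $w_n$ converges in $L^p$ to a lifting of $u$ that belongs to $W^{s,p}(\Omega,E)$.
\end{lem}

\begin{proof}
Set $a_i(n):=t_n^i\|D^iw_n\|_\infty$. The sequence $a_0$ is bounded because $P$ is. Suppose that $a_0,\dots,a_{i-1}$ are bounded, with $i\leq I$. In the $i$-th derivative of \eqref{EqScheme}, the only term containing $D^iw_n$ is $\chi_nD_eP\,D^iw_n$. Thus
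\[
a_i(n+1)\leq\|DP\|_\infty M^{-i}a_i(n)+O(1)\leq\tfrac12a_i(n)+O(1),
\]
and $a_i$ is bounded too.

For $x\notin Z_n$ we have $w_n=P(u_n,w_n)$ on $\Om\cap B(x,t_n)$, so on that set
\[
w_{n+1}-w_n=\Big(\int_0^1D_yP\big(u_n+\tau(u_{n+1}-u_n),w_n\big)\,d\tau\Big)(u_{n+1}-u_n).
\]
The derivatives of order $i\leq I$ of the first factor are $O(t_n^{-i})$. With the notation \eqref{EqBracket}, we obtain on $\R^m$
\[
\br{w_{n+1}-w_n}_n\lesssim\br{u_{n+1}-u_n}_n+\mathbf 1_{Z_n}.
\]
By Proposition \ref{PropLP} and \eqref{EqIndicators}, $w_n$ converges in $L^p$ to some $v\in W^{s,p}(\Omega,\R^\nu)$. Almost every $x$ lies in finitely many $Z_n$ and satisfies $u_n(x)\to u(x)$. Hence $v(x)\in\pi^{-1}(u(x))$ almost everywhere.
\end{proof}

This already proves Theorem \ref{ThmExist} for $q\geq m$. Take $M\geq2\|DP\|_\infty$, $M\eta<\delta$, and $n_0$ as in Lemma \ref{LemGrid}. Since $\Om$ is convex, $U_{n_0}$ has a smooth lifting $w_{n_0}$. We have $|u_{n+1}-U_n|\leq M\eta$ for $n\geq n_0$, so by induction $w_{n+1}:=P(u_{n+1},w_n)$ lifts $U_{n+1}$. Lemma \ref{LemConv} applies with $\chi_n=1$ and $Z_n=\emptyset$.

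\emph{From now on $q<m$.} For $k=0$, conditions (A) and (B) are not used and all statements about $(k-1)$-skeleta are void.

\subsection{Controlled liftings on a skeleton}
Let $2\leq j\leq k-1$. The image of $\pi_j(F)$ in $H_j(E;\R)$ consists of integral classes, so it is a lattice in its linear span. It does not depend on the fibre or on the base point. By (B), there is a closed $j$-form $\theta_j$ on $E$, with values in some $\R^{d_j}$, such that the period homomorphism
\[
\pi_j(F)\to\R^{d_j},\qquad[\gamma]\mapsto\int_{\Sp^j}\gamma^*\theta_j,
\]
has finite kernel and has as its image a lattice $\Lambda_j$ of full rank. We use the maximum norm on $\R^{d_j}$.

Let $X^k$ be the $k$-skeleton of a subdivided cube and $v:X^k\to E$ a Lipschitz map. The \emph{flux} of $v$ through an integral cellular $(j-1)$-cycle $z$ is
\[
\Phi_v(z):=\int_cv^*\theta_j,\qquad c\text{ a cellular chain with }\partial c=z.
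\]
It does not depend on $c$, because $H_j(X^k)=0$. If $h$ is a Lipschitz homotopy from $v$ to $v'$ over $X^{k-1}$, Stokes' formula gives
\begin{equation}\label{EqFluxHomotopy}
\Phi_{v'}(z)-\Phi_v(z)=\int_{[0,1]\times z}h^*\theta_j .
\end{equation}
Write $|z|$ for the sum of the absolute values of the coefficients of $z$. We say that $v$ has \emph{flux at most $K$} on a subcomplex if $|\Phi_v(z)|\leq K|z|$ for all $2\leq j\leq k-1$ and all $(j-1)$-cycles $z$ in that subcomplex. This condition is void for $k\leq2$.

We begin with a single cell.

\begin{lem}\label{LemCell}
Let $\sigma=[0,1]^i$, with $1\leq i\leq k$, and let $b:\sigma\to N$ be Lipschitz.

\emph{(a)} If $i=k$, every lifting of $b|_{\partial\sigma}$ that is null-homotopic in $E$ extends to a lifting of $b$.

\emph{(b)} For each $K$ there is $K'$, independent of $b$, with the following property. If $b$ is $1$-Lipschitz and $v$ is a Lipschitz lifting of $b$ that is $K$-Lipschitz on $\partial\sigma$, then $b$ has a $K'$-Lipschitz lifting $v'$ equal to $v$ on $\partial\sigma$. If moreover $i\leq k-1$, and either $i=1$ or $|\int_\sigma v^*\theta_i|\leq K$, then $v'$ can be chosen homotopic to $v$ through liftings, relative to $\partial\sigma$.
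\end{lem}

\begin{proof}
The bundle $b^*E$ is trivial, so liftings correspond to maps into $F$.

(a) The given lifting defines an element of the kernel of $\pi_{k-1}(F)\to\pi_{k-1}(E)$. This kernel is trivial by (A) and the homotopy exact sequence. For $k=1$, this means that $F$ is connected.

(b) Consider the pairs $(b,g)$ where $b$ is $1$-Lipschitz and $g$ is a $K$-Lipschitz lifting of $b|_{\partial\sigma}$. They form a compact set for the uniform distance. Fix a finite $\varepsilon$-net in it, with $\varepsilon$ small in terms of $P$ and $\delta$.

Let $(b,g)$ and $(b_0,g_0)$ be $\varepsilon$-close. Extend $g_0-g$ to a map $f:\sigma\to\R^\nu$ with $|f|\leq\varepsilon$ and $\Lip f\lesssim K$. The \emph{transfer} $v\mapsto P(b_0,v+f)$ takes liftings of $b$ with boundary value $g$ to liftings of $b_0$ with boundary value $g_0$. It preserves homotopies relative to $\partial\sigma$, and the new Lipschitz constant is $\lesssim1+K+\Lip v$. It moves $v$ by $O(\varepsilon)$, which has two consequences. First, a transfer followed by the reverse transfer does not change the relative homotopy class, as one sees by interpolating linearly and applying $P(b,\cdot)$. Second, $\int_\sigma v^*\theta_i$ changes by an amount bounded in terms of $K$, by Stokes' formula for the short homotopy between $v$ and its transfer.

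For each point of the net that admits a lifting, fix a Lipschitz one. Transferring these finitely many liftings proves the first assertion.

Now let $i\leq k-1$. At a point of the net, the relative homotopy classes of liftings, if there are any, form a torsor under $\pi_i(F)$. For $i=1$ this is a finite set. For $i\geq2$, an element of $\pi_i(F)$ changes $\int_\sigma v^*\theta_i$ by its period, so only finitely many classes satisfy a given bound on that integral. Fix a Lipschitz representative of each of these classes. The transfer of $v$ is homotopic to one of them, and we transfer that one back.
\end{proof}

\begin{lem}\label{LemSkeleton}
There is $L\geq1$, depending only on $m$, $k$ and the bundle, with the following property. Consider a cube divided into unit cubes, with skeleta $X^j$. Let $\cC\subset\cT$ be unions of unit cubes, and set $Y:=\cC\cup X^k$. Let $b:Y\to N$ be Lipschitz, and $1$-Lipschitz on each cell of $Y\cap\cT$. Let $v$ be a Lipschitz lifting of $b$ that is $1$-Lipschitz on each cube of $\cC$ and has flux at most $1$ on $\cC$.

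Then $b$ has a Lipschitz lifting $W$ that equals $v$ on $\cC$, is $L$-Lipschitz on each cell of $Y\cap\cT$, and has flux at most $L$ on $\cT$.
\end{lem}

\begin{proof}
For $k=0$ take $W=v$. Let $k\geq 1$. In this proof, ``bounded'' means bounded in terms of $m$, $k$ and the bundle.

For $2\leq j\leq k-1$, the flux bound on $\cC$ extends to real cycles by density. By the Hahn--Banach theorem, applied to each component, $\Phi_v$ extends with norm at most $1$ from the $(j-1)$-cycles of $\cC$ to all $(j-1)$-chains of $\cC$. This extension and the functional $\Phi_v$ on all cycles agree where both are defined, so they have a common linear extension. We obtain a $(j-1)$-cochain $\beta_j$ such that
\begin{equation}\label{EqBeta}
\beta_j=\Phi_v\ \text{ on all cycles},\qquad|\beta_j|\leq1\ \text{ on the cells of }\cC.
\end{equation}
We shall deform $v$ through liftings, relative to $\cC$. Each time a homotopy $h$ is applied, we add $\int_{[0,1]\times\sigma}h^*\theta_j$ to $\beta_j(\sigma)$, for every $(j-1)$-cell $\sigma$. This does not change $\beta_j$ on cells where $h$ is stationary, and it preserves \eqref{EqBeta} by \eqref{EqFluxHomotopy}.

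For $i=1,\dots,k-1$ in turn, we arrange that $v$ has a bounded Lipschitz constant on each $i$-cell of $\cT$ and, if $i+1\leq k-1$, that $\beta_{i+1}$ is bounded on these cells. This already holds on $\cC$. Let $\sigma$ be an $i$-cell of $\cT$ not contained in $\cC$.

The Lipschitz constant of $v|_{\partial\sigma}$ is bounded, by the previous stage if $i\geq2$ and by compactness of $E$ if $i=1$. For $i\geq2$, the previous stage also bounds $\int_\sigma v^*\theta_i=\beta_i(\partial\sigma)$. Lemma \ref{LemCell}(b) therefore deforms $v|_\sigma$, relative to $\partial\sigma$, into a lifting with bounded Lipschitz constant.

If $i+1\leq k-1$, we follow this by a second homotopy. Take the stationary homotopy, viewed as a map $[0,1]\times\sigma\to F$, and modify it in an interior ball by an element of $\pi_{i+1}(F)$. This leaves the final map on $\sigma$ unchanged, and adds to $\beta_{i+1}(\sigma)$ any prescribed element of $\Lambda_{i+1}$. Since this lattice has full rank, we can make $\beta_{i+1}(\sigma)$ bounded.

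We extend all these homotopies to a homotopy of liftings on $Y$ that is stationary on $\cC$, on $X^{i-1}$ and on the remaining $i$-cells. The bounds of the earlier stages are not affected. This completes stage $i$.

After stage $k-1$, all the $\beta_j$ are bounded on $\cT$, so the flux is bounded on $\cT$. Finally, on each $k$-cell of $\cT$ not contained in $\cC$, replace $v$ using the first assertion of Lemma \ref{LemCell}(b). Such a cell is not a face of a larger cell of $Y$, and the fluxes depend only on the values on $X^{k-1}$. The resulting map is $W$.
\end{proof}

\subsection{Base maps and ancestors}
From now on the grids are those given by Lemma \ref{LemGrid}.

\smallskip
$\bullet$ The map $U_n$ is defined on $\cT_{n-1}\cup\cT_n$, where $\cT_{-1}:=\emptyset$. We extend it from this set to a Lipschitz map
\[
b_n:\cT_{n-1}\cup\cT_n\cup X_n^k\to N.
\]
The set of $x\in X_n^{k-1}$ with $\{x\}\times(0,t_n]\subset\cU$ contains $(\cT_{n-1}\cup\cT_n)\cap X_n^{k-1}$. It is relatively open, because only the heights in $[\varepsilon_n,t_n]$ matter. So there is a Lipschitz function $h_n:X_n^{k-1}\to[\varepsilon_n,t_n]$, equal to $t_n$ on $\cT_{n-1}\cup\cT_n$, with $\{x\}\times(0,h_n(x)]\subset\cU$ for all $x$. Set
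\[
b_n(x):=\rho\big(\bar u(x,h_n(x))\big),\qquad x\in X_n^{k-1}.
\]
This map is homotopic to $\rho(\bar u(\cdot,\varepsilon_n))$, which is defined on all of $X_n^k$. It therefore extends to the $k$-cells not contained in $\cT_{n-1}\cup\cT_n$, and we fix any such extension. Over $X_n^{k-1}$, the formula
\begin{equation}\label{EqVertical}
\rho\Big(\bar u\big(x,(1-\tau)h_n(x)+\tau h_{n+1}(x)\big)\Big),\qquad0\leq\tau\leq1,
\end{equation}
defines a homotopy from $b_n$ to $b_{n+1}$. For $x\in\cT_n$ it only involves heights in $[t_{n+1},t_n]$.

\smallskip
$\bullet$ Let $\cC$ be a union of cubes of generation $n$. For each other cube $Q$ of that generation, let $\Sigma_Q$ be the set of points of $Q$ that share at least $k+1$ coordinates with the centre of $Q$. It is a union of boundedly many cubes of dimension $m-k-1$. Let $\Sigma$ be the union of the $\Sigma_Q$. For $d=m,m-1,\dots,k+1$ in turn, project each $d$-cell not contained in $\cC$ radially from its centre onto its boundary. The composition is a locally Lipschitz map
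\[
\Psi:Q_0\setminus\Sigma\to\cC\cup X_n^k,
\]
and we call $\Psi(x)$ the \emph{ancestor} of $x$. The map $\Psi$ fixes the points of $\cC\cup X_n^k$, and keeps each point in every cell that contains it.

In coordinates where $Q=[-1,1]^m$, the point $\Psi(x)$ is obtained by dividing $x$ by $1$ or by one of the $m-k$ largest numbers $|x_i|$, and then truncating each coordinate to $[-1,1]$. The divisor is at least the distance from $x$ to $\Sigma_Q$ in the maximum norm. Hence
\begin{equation}\label{EqAncestor}
|D\Psi(x)|\lesssim1+\frac{t_n}{\dist(x,\Sigma)} .
\end{equation}
Since $M$ is odd, a coordinate of a centre of generation $n$ is never the corresponding coordinate of a vertex of generation $n+1$. A point of $X_{n+1}^k$ has at least $m-k$ coordinates of the latter kind, so
\begin{equation}\label{EqAvoid}
\Sigma\cap X_{n+1}^k=\emptyset .
\end{equation}

\subsection{Construction of the approximate liftings}

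\begin{prop}\label{PropApprox}
One can choose $M\geq2\|DP\|_\infty$ and $\eta<\delta$ so that the following objects exist for all $n\geq0$:
a union $\cC_n\subset\cT_n$ of cubes of generation $n$, called \emph{calm};
a Lipschitz map $w_n:Q_0\to\R^\nu$, smooth on $\Om$;
and a Lipschitz lifting $v_n$ of $b_n$ over $Y_n:=\cC_n\cup X_n^k$.
They have these properties.
\begin{enumerate}
\item On each calm cube, $w_n=v_n$ and $t_n\Lip w_n\leq1$.
\item The map $v_n$ has flux at most $1$ on $\cC_n$.
\item The relation \eqref{EqScheme} holds, with $\chi_n$ and $g_n$ bounded as in Lemma \ref{LemConv}, and $\chi_n=1$ at distance at least $t_n$ from the cubes that are not calm.
\item The number $\kappa_n$ of cubes of generation $n$ that are not calm satisfies $\sum_nt_n^{m-q}\kappa_n<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
We use a third parameter $R\geq2$, and require
\[
M\geq R,\qquad M\eta\leq1/R .
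\]
In this proof, the constants in $\lesssim$ do not depend on $R$, $M$, $\eta$ or $n$. Steps 1 to 3 hold once $R$ is large enough. We then choose $M$ in Step 4, and $\eta$ last.

Start with $\cC_0:=\emptyset$ and $w_0:=0$. If $k\geq1$, the map $b_0|_{X_0^{k-1}}$ is null-homotopic, since $X_0^k$ is $(k-1)$-connected. It therefore has a null-homotopic lifting, which extends to a lifting $v_0$ on $X_0^k$ by Lemma \ref{LemCell}(a). If $k=0$, take any lifting. Assume now that generation $n$ has been constructed and satisfies (1) and (2).

\smallskip
\emph{Step 1: the map $w_{n+1}$.} By \eqref{EqTame}, Lemma \ref{LemSkeleton} applies after rescaling to $\cC_n\subset\cT_n$, $b_n$ and $v_n$. It gives a lifting $W$ on $Y_n$. Let $\Psi$ and $\Sigma$ be associated with $\cC_n$, and give each point the value of its ancestor:
\[
V:=W\circ\Psi:Q_0\setminus\Sigma\to E.
\]
Then $V=w_n$ on $\cC_n\setminus\Sigma$. On $\cT_n\setminus\Sigma$, estimates \eqref{EqTame} and \eqref{EqAncestor} give
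\begin{equation}\label{EqV}
|\pi\circ V-u_{n+1}|\lesssim\frac1R,\qquad|\nabla V|\lesssim\frac1{t_n}+\frac1{\dist(\cdot,\Sigma)} .
\end{equation}

Extend $V$ to almost all of $\R^m$ by composing it with the nearest point projection onto $Q_0$. Let $g_n$ be its convolution with a standard mollifier supported in $B(0,t_{n+1})$. Let $\chi_n$ be a smooth cut-off function at scale $t_n$, equal to $0$ on the cubes that are not calm and to $1$ at distance at least $t_n$ from them. Set
\[
\zeta:=\chi_nw_n+(1-\chi_n)g_n,\qquad w_{n+1}:=P(u_{n+1},\zeta).
\]
This gives (3).

Declare a cube $Q'$ of generation $n+1$ calm if it is tame and lies at distance at least $Rt_{n+1}$ from $\Sigma$ and from every wild cube of generation $n$. In particular $\cC_{n+1}\subset\cT_n\setminus\Sigma$. By \eqref{EqV}, we have $t_{n+1}\Lip V\lesssim1/R$ on the $t_{n+1}$-neighbourhood of a calm cube $Q'$. Since $\zeta=V+(1-\chi_n)(g_n-V)$ on $Q'$, it follows that
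\[
\sup_{Q'}|\zeta-V|+t_{n+1}\Lip(\zeta|_{Q'})\lesssim1/R .
\]
For large $R$, the \emph{straight homotopy} $\rho\big((1-\tau)\pi\circ V+\tau u_{n+1}\big)$ is thus defined over $\cT_n\setminus\Sigma$. Over $\cC_{n+1}$ it is lifted by the homotopy
\[
\Xi_\tau:=P\big((1-\tau)\pi\circ V+\tau u_{n+1},\ (1-\tau)V+\tau\zeta\big)
\]
from $V$ to $w_{n+1}$, and
\begin{equation}\label{EqXi}
|\partial_\tau\Xi|+t_{n+1}|\nabla_x\Xi|\lesssim1/R .
\end{equation}
So $w_{n+1}$ lifts $b_{n+1}$ over $\cC_{n+1}$, and for large $R$ we have $t_{n+1}\Lip w_{n+1}\leq1$ on each calm cube. We set $v_{n+1}:=w_{n+1}$ on $\cC_{n+1}$, which gives (1).

\smallskip
\emph{Step 2: extension of $v_{n+1}$ to the skeleton.} If $k=0$, choose any lifting at the remaining vertices. Let $k\geq1$, and write $S:=X_{n+1}^{k-1}$. We claim that the straight homotopy over $S\cap\cT_n$ extends to a homotopy over $S$ from $\pi\circ V=b_n\circ\Psi$ to $b_{n+1}$.

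There is a homotopy $\ell_\tau:S\to X_{n+1}^k$, from the inclusion to a map into $X_n^{k-1}$, that keeps each point in every cell of generation $n$ containing it. We construct it by induction on the dimension of these cells $\sigma$. It is stationary if $\dim\sigma\leq k-1$. If $\dim\sigma\geq k$, the pair $(\sigma\cap X_{n+1}^k,\ \sigma\cap X_n^{k-1})$ is $(k-1)$-connected, so the homotopy extends from $S\cap\partial\sigma$ to the $(k-1)$-dimensional complex $S\cap\sigma$.

Concatenate the following three homotopies: first $b_n\circ\Psi\circ\ell_\tau$, which is defined by \eqref{EqAvoid}; then \eqref{EqVertical} composed with $\ell_1$; then $b_{n+1}\circ\ell_{1-\tau}$. The result joins $b_n\circ\Psi$ to $b_{n+1}$ over $S$. By \eqref{EqTame}, the track of a point $x\in S\cap\cT_n$ stays within distance $\lesssim1/R$ of $u_{n+1}(x)$. The same is true of the straight homotopy. Over $S\cap\cT_n$, linear interpolation followed by $\rho$ therefore deforms one homotopy into the other, with fixed ends. The claim follows from the homotopy extension property.

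Lift the homotopy given by the claim, starting from $V|_S$ and using $\Xi$ over $S\cap\cC_{n+1}$. Its end defines $v_{n+1}$ on $S$. Let $\sigma$ be a $k$-cell of generation $n+1$ not contained in $\cC_{n+1}$. The map $v_{n+1}|_{\partial\sigma}$ is homotopic to $V|_{\partial\sigma}$, and $V$ is continuous on $\sigma$ by \eqref{EqAvoid}. Lemma \ref{LemCell}(a) thus extends $v_{n+1}$ to a lifting of $b_{n+1}$ over $\sigma$.

\smallskip
\emph{Step 3: the flux.} Let $2\leq j\leq k-1$. Let $z$ be a cellular $(j-1)$-cycle of generation $n+1$ in $\cC_{n+1}$, and write $z=\partial c$ with $c$ a cellular chain in $X^j_{n+1}$. By \eqref{EqFluxHomotopy} and \eqref{EqXi},
\[
|\Phi_{v_{n+1}}(z)-\Phi_V(z)|=\Big|\int_{[0,1]\times z}\Xi^*\theta_j\Big|\lesssim\frac{|z|}R .
\]
To estimate $\Phi_V(z)$, rescale so that $t_n=1$. Then $z$ has mass $M^{1-j}|z|$, and $\Psi$ has Lipschitz constant $\lesssim M/R$ on each of its cells. So $\Psi_\#z$ is a cycle in $Y_n\cap\cT_n$ of mass $\lesssim R^{1-j}|z|\leq|z|/R$. Proposition \ref{PropFF} gives
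\[
\Psi_\#z=z_0+\partial y,\qquad|z_0|+\operatorname{mass}(y)\lesssim|z|/R,
\]
where $z_0$ is a cellular cycle of generation $n$, and $z_0$ and $y$ lie in $Y_n\cap\cT_n$. Write $z_0=\partial c_0$ with $c_0$ cellular. The $j$-cycle $\Psi_\#c-c_0-y$ bounds in $Y_n$, since $H_j(Y_n)=0$. Therefore
\[
\Phi_V(z)=\int_{\Psi_\#c}W^*\theta_j=\Phi_W(z_0)+\int_yW^*\theta_j .
\]
By the two bounds of Lemma \ref{LemSkeleton}, both terms are $\lesssim|z|/R$. This proves (2) for large $R$, and we now fix $R$.

\smallskip
\emph{Step 4: the count.} The number of cubes of generation $n+1$ at distance less than $Rt_{n+1}$ from a given $\Sigma_Q$ is at most $c_mR^mM^{m-k-1}$, with $c_m$ depending only on $m$. Hence
\[
\kappa_{n+1}\leq c_mR^mM^{m-k-1}\kappa_n+(3M)^m\omega_n+\omega_{n+1}.
\]
Since $q<k+1$, we can choose an odd $M\geq\max(R,2\|DP\|_\infty)$ with $c_mR^mM^{q-k-1}\leq1/2$. We then choose $\eta<\delta$ with $M\eta\leq1/R$. We get
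\[
t_{n+1}^{m-q}\kappa_{n+1}\leq\tfrac12\,t_n^{m-q}\kappa_n+(3M)^m\,t_n^{m-q}\omega_n+t_{n+1}^{m-q}\omega_{n+1},
\]
and (4) follows from Lemma \ref{LemGrid}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{ThmExist}]
Let $Z_n$ be the $2t_n$-neighbourhood of the cubes of generation $n$ that are not calm. Then $|Z_n|\leq5^mt_n^m\kappa_n$. By Proposition \ref{PropApprox}, all the assumptions of Lemma \ref{LemConv} hold, so $u$ has a lifting in $W^{s,p}(\Omega,E)$.
\end{proof}

\section{Obstructions}\label{SecObstr}

We now prove Theorem \ref{ThmObstr}, so $1\leq q<m$. Fix $y_0\in N$, and let $F_1,\dots,F_l$ be the components of $F=\pi^{-1}(y_0)$. In each of the two cases we construct $u\in W^{s,p}(\Omega,N)$ that has no lifting of finite energy $\cE$. This suffices by \eqref{EqEnergy}.

We use the following remark twice. Let $f$ be a smooth $N$-valued map on a manifold of dimension at most $q$, and let $v$ be a lifting of $f$ of finite energy. The pair $(f,v)$ takes its values in $\Gamma$. By Proposition \ref{PropSlice}(b), if $v_\varepsilon$ is a fine enough mollification of $v$, then $P(f,v_\varepsilon)$ is a smooth lifting of $f$ on any given compact subset of the interior.

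\subsection{The topological obstruction}
Assume that (A) fails. We use homogeneous singularities as in \cite{BBM1,BC}, one for each component of the fibre. Let $\mathbf e$ be the first basis vector of $\R^{k+1}$. For each $c\leq l$ there is a smooth $f_c:\Sp^k\to N$, equal to $y_0$ outside a small cap around $\mathbf e$, that has no continuous lifting sending $-\mathbf e$ into $F_c$.

Write $x=(x',x'')\in\R^{k+1}\times\R^{m-k-1}$. Choose distinct points $a_c\in\R^{k+1}$, close to $0$ and orthogonal to $\mathbf e$, and set
\[
u(x):=y_0+\sum_{c=1}^l\Big(f_c\Big(\frac{x'-a_c}{|x'-a_c|}\Big)-y_0\Big).
\]
If the caps are small enough, the terms have disjoint supports in $\Om$, so $u$ is $N$-valued. Each term is in $W^{s,p}(\Omega)$ because $q<k+1$. To see this, cut it off at the scales $|x'-a_c|\simeq t_n$ and use Proposition \ref{PropLP}(b) and \eqref{EqIndicators}.

Suppose that $v$ is a lifting of finite energy. On the convex set $\Omega\cap\{x_1<0\}$ it takes its values in $F$, hence in a single $F_c$ by Proposition \ref{PropSlice}(c). By Proposition \ref{PropSlice}(a), its restriction to almost every small sphere $\{|x'-a_c|=\varepsilon\}\times\{x''\}$ is a lifting of $f_c$ of finite energy, with values in $F_c$ on the hemisphere centred at $-\mathbf e$. The remark above turns it into a continuous lifting of $f_c$ that sends $-\mathbf e$ into $F_c$. This is a contradiction.

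\subsection{The analytic obstruction}
Let $2\leq j\leq k$. We need the following variant of the degree estimate of Bourgain, Brezis and Mironescu \cite{BBM2}, which we prove by their method.

\begin{lem}\label{LemDegree}
Let $\alpha$ be a closed $(j-1)$-form on $F$. Every Lipschitz map $g:\Sp^{j-1}\to F$ satisfies
\[
\Big|\int_{\Sp^{j-1}}g^*\alpha\Big|\lesssim1+\cE(g,\Sp^{j-1})^{(j-1)/q}.
\]
\end{lem}

\begin{proof}
Extend $\alpha$ to a compactly supported form on $\R^\nu$ that is closed on the $\delta'$-neighbourhood of $F$, for some $\delta'>0$. For $\xi\in\Sp^{j-1}$ and $t\leq1/2$, let $\bar g((1-t)\xi)$ be a smooth average of $g$ at scale $t$ around $\xi$. Extend $\bar g$ to the rest of the unit ball with bounded gradient. By Stokes' formula, $\int g^*\alpha=\int\bar g^*d\alpha$.

The last integrand is $O(t^{-j})$, and it vanishes unless $\dist(\bar g,F)\geq\delta'$. Write $\cE:=\cE(g,\Sp^{j-1})$. For fixed $t\leq 1/2$, the inequalities of Jensen and Chebyshev bound the measure of the set of such $\xi$ by a constant times
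\[
t^{1-j}\iint_{|\xi-\xi'|\leq2t}|g(\xi)-g(\xi')|^{p_0}\lesssim t^q\,\cE.
\]
Since $0<j-1<q$, we have $\int_0^\infty t^{-j}\min(1,t^q\cE)\,dt\lesssim\cE^{(j-1)/q}$, and the estimate follows.
\end{proof}

Assume that \eqref{EqComposite} is not zero. Then for each $c$ the corresponding homomorphism $\partial_c:\pi_j(N,y_0)\to H_{j-1}(F_c;\R)$ is not zero. Choose for each $c$ a class outside its kernel. A generic integer combination $\gamma$ of these classes satisfies $\partial_c\gamma\neq0$ for all $c$. Let $\alpha$ be a closed form on $F$ with $\langle\alpha,\partial_c\gamma\rangle=1$ for all $c$.

Let $f:\R^j\to N$ be smooth and $\Z^j$-periodic, equal to $y_0$ outside $\Z^j+(1/4,3/4)^j$, and representing $\gamma$ on each unit cube. For a large integer $\lambda$, set $f_\lambda:=f(\lambda\,\cdot)$. We claim that every lifting $v$ of $f_\lambda$ on $(-1,1)^j$ satisfies
\begin{equation}\label{EqLower}
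\cE\big(v,(-1,1)^j\big)\gtrsim\lambda^{qj/(j-1)} .
\end{equation}

We may assume that this energy, denoted by $\cE_v$, is finite. Since $j\leq q$, the remark at the start of the section gives a smooth lifting $v'$ of $f_\lambda$ on $[-3/4,3/4]^j$, with energy $\lesssim\lambda^q+\cE_v$. The numbers $h\in[1/4,3/4]$ with $|\lambda h-n|<1/4$ for some integer $n$ form a set whose measure is bounded below. By Proposition \ref{PropSlice}(a), for one of them the cube $D:=[-h,h]^j$ satisfies
\[
\cE(v',\partial D)\lesssim\lambda^q+\cE_v.
\]
The map $f_\lambda$ equals $y_0$ on the complement in $D$ of $(2n)^j$ small cubes. This complement is connected, so $v'$ maps it into a single $F_c$. On the boundary of each small cube, $v'$ represents $\partial_c\gamma$. Hence $|\int_{\partial D}v'^*\alpha|=(2n)^j$. Since $\partial D$ is uniformly bi-Lipschitz to $\Sp^{j-1}$, Lemma \ref{LemDegree} gives
\[
\lambda^j\lesssim1+(\lambda^q+\cE_v)^{(j-1)/q}.
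\]
This proves \eqref{EqLower} for large $\lambda$.

Now write $x=(x',x'')\in\R^{j-1}\times\R^{m-j+1}$. Set $\psi_\lambda(x):=f_\lambda(x',|x''|-2)$ if $(x',|x''|-2)\in[-1,1]^j$, and $\psi_\lambda(x):=y_0$ otherwise. The map $\psi_\lambda$ is smooth, it equals $y_0$ outside a fixed ball $B$, and
\[
\|\psi_\lambda-y_0\|_{W^{s,p}(\R^m)}\lesssim\lambda^s.
\]
Apply \eqref{EqLower} on the slices where $x''/|x''|$ is constant. By Proposition \ref{PropSlice}(a), every lifting of $\psi_\lambda$ on $B$ has energy $\gtrsim\lambda^{qj/(j-1)}$.

We finish with the usual gluing of rescaled copies; see \cite{MoVS} for its general form. Define $\varepsilon_i$ by $\varepsilon_i^{m-q}=\lambda_i^{-qj/(j-1)}$. As $q<m$, we can let $\lambda_i$ grow so fast that $\Omega$ contains disjoint balls $x_i+\varepsilon_iB$ and $\sum_i\lambda_i^{-s/(j-1)}<\infty$. Set
\[
u(x):=y_0+\sum_i\Big(\psi_{\lambda_i}\Big(\frac{x-x_i}{\varepsilon_i}\Big)-y_0\Big).
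\]
The $i$-th term has $W^{s,p}$ norm $\lesssim\varepsilon_i^{(m-q)/p}\lambda_i^s=\lambda_i^{-s/(j-1)}$, so $u\in W^{s,p}(\Omega,N)$. On the $i$-th ball, any lifting has energy $\gtrsim\varepsilon_i^{m-q}\lambda_i^{qj/(j-1)}=1$. Its total energy is therefore infinite. This completes the proof of Theorem \ref{ThmObstr}.

\section{Homogeneous spaces}\label{SecHomog}

We use the following classical facts about a compact Lie group $K$. The groups $\pi_j(K)$ are finitely generated, they are finite for even $j$, and $\pi_2(K)=0$. For $j\geq1$, the Hurewicz homomorphism $\pi_j(K)\to H_j(K;\R)$ has finite kernel, by the Cartan--Serre theorem; see the appendix of \cite{MM}. Finally, $\pi_1(K)$ is finite if $K$ is semisimple.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Write $N=G/H$. By Theorem \ref{ThmExist}, we may assume $1\leq sp<m$.

\smallskip
$\bullet$ Suppose that the lifting property holds. Theorem \ref{ThmObstr} gives (i). Let $j\leq k$ be even and positive. Since \eqref{EqComposite} vanishes, the boundary map $\pi_j(N)\to\pi_{j-1}(H)$ has finite image. Its kernel is a quotient of the finite group $\pi_j(G)$. This gives (ii).

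\smallskip
$\bullet$ Conversely, assume (i) and (ii). Condition (i) is (A), and (B) is void for $k=1$. So let $k\geq2$.

We first reduce to the case where $\pi_1(H)$ is finite. Let $G_s$ be the commutator subgroup of $G$, and $\varpi:G\to\mathbb T:=G/G_s$ the projection onto the quotient torus. Let $\mathbb T_1$ be the image of the identity component of $H$, and choose a subtorus $\mathbb T_2$ with $\mathbb T=\mathbb T_1\times\mathbb T_2$. The compact connected group $G':=\varpi^{-1}(\mathbb T_2)$ satisfies $G'H=G$. Hence $N=G'/H'$, with $H':=H\cap G'$.

The group $\varpi(H')$ is finite, so the identity component of $H'$ lies in the semisimple group $G_s$. The homomorphism $\pi_1(H')\to\pi_1(G')$ therefore has finite image. Its kernel is a quotient of $\pi_2(N)$, which is finite by (ii). So $\pi_1(H')$ is finite. Since $G/G'$ is a torus and $k\geq2$, we have $\pi_k(G')\simeq\pi_k(G)$, and (i) holds for $G'$. A lifting into $G'$ is a lifting into $G$, so we may replace $(G,H)$ by $(G',H')$.

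Now let $2\leq j\leq k-1$. The kernel of $\pi_j(H)\to\pi_j(G)$ is finite. For even $j$ this holds because $\pi_j(H)$ is finite. For odd $j$ the kernel is a quotient of $\pi_{j+1}(N)$, which is finite by (ii). Since $\pi_j(G)\to H_j(G;\R)$ also has finite kernel, (B) holds, and Theorem \ref{ThmExist} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorExamples}]
Again we may assume $1\leq sp<m$.

(a) If $k\leq d-1$, then $\pi_k(\Sp^d)=0$, and $\pi_j(\Sp^{d-1})=0$ for $1\leq j\leq k-1$. So Theorem \ref{ThmExist} applies. If $k\geq d$, the boundary map $\pi_d(\Sp^d)\to\pi_{d-1}(\Sp^{d-1})$ is an isomorphism. So \eqref{EqComposite} is not zero for $j=d$, and the lifting property fails by Theorem \ref{ThmObstr}.

(b) Here $G=SO(n)$ and $H=S(O(l)\times O(n-l))$. For $k=1$, condition (i) fails because $H$ is disconnected. We have
\[
\pi_2(G/H)\simeq\ker\big(\pi_1(H)\to\pi_1(G)\big)\simeq\Z/2,
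\]
while $\pi_2(G)=0$, so (i) fails for $k=2$. For $k=3$, condition (ii) holds by the same formula, and (i) holds because $\pi_2(H)=0$. Finally, $\pi_3(H)$ has rank at least $2$ and $\pi_3(G)\simeq\Z$. So $\pi_4(G/H)$ is infinite, and (ii) fails for every $k\geq4$.
\end{proof}

The bundle $SU(3)\to\Sp^5$, with fibre $\Sp^3$, is an example in which the flux is really used. Let $m\geq11$. The lifting property fails for $5\leq sp<6$, since $\pi_4(\Sp^3)\neq0=\pi_4(SU(3))$. It holds for $10\leq sp<11$, since the boundary map from $\pi_{10}(\Sp^5)\simeq\Z/2$ to $\pi_9(\Sp^3)\simeq\Z/3$ is zero.

\appendix
\section{Basics on Sobolev spaces and Lipschitz chains}\label{SecApp}

Fix $0<s_0<\min(1,s)$ and set $p_0:=q/s_0$. For a map $v$ on a domain or a Lipschitz manifold $D$, the Gagliardo energy of $W^{s_0,p_0}$ is
\[
\cE(v,D):=\iint_{D\times D}\frac{|v(x)-v(y)|^{p_0}}{|x-y|^{\dim D+q}}\,dx\,dy .
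\]
Bi-Lipschitz changes of variable alter it by bounded factors. Since $p>1$, the Gagliardo--Nirenberg inequality \cite{BM1} gives
\begin{equation}\label{EqEnergy}
v\in W^{s,p}(\Omega)\cap L^\infty(\Omega)\quad\Longrightarrow\quad\cE(v,\Omega)<\infty .
\end{equation}
The next three facts can be found in \cite{BM2}; see also \cite{BN} for (b) and \cite{BBM1} for (c).

\begin{prop}\label{PropSlice}
\emph{(a)} If $D$ and $D'$ are compact Lipschitz manifolds, possibly with boundary, then $\int_{D'}\cE(v(\cdot,z),D)\,dz\lesssim\cE(v,D\times D')$.

\emph{(b)} If $\dim D\leq q$, a map of finite energy has vanishing mean oscillation. If it takes its values in a compact set, the distance from its mollifications to that set tends to $0$ locally uniformly.

\emph{(c)} If $q\geq1$, an integer-valued function of finite energy on a connected open set is constant.
\end{prop}

We have $W^{s,p}=F^s_{p,\varrho}$ in the Triebel--Lizorkin scale, with $\varrho=2$ if $s$ is an integer and $\varrho=p$ otherwise. For $g\in C^I(\Om)$ and $x\in\R^m$, set
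\begin{equation}\label{EqBracket}
\br{g}_n(x):=\max_{i\leq I}\ t_n^i\sup_{\Om\cap B(x,t_n)}|D^ig|,
\end{equation}
with the value $0$ if the intersection is empty. For a sequence of functions $\lambda_n\geq 0$, set
\[
\|(\lambda_n)\|_*:=\Big\|\Big(\sum_n(t_n^{-s}\lambda_n)^\varrho\Big)^{1/\varrho}\Big\|_{L^p(\R^m)} .
\]
A sum of distinct terms of a geometric sequence is comparable to its largest term. Hence, for measurable sets $Z_n$,
\begin{equation}\label{EqIndicators}
\|(\mathbf 1_{Z_n})\|_*^p\lesssim\sum_nt_n^{-q}|Z_n| .
\end{equation}

\begin{prop}\label{PropLP}
\emph{(a)} The regularizations $u_n$ of Section \ref{SecExist} satisfy $\|(\br{u_{n+1}-u_n}_n)\|_*<\infty$.

\emph{(b)} If $g_n\in C^I(\Om)$ and $\|(\br{g_n}_n)\|_*<\infty$, then $\sum_ng_n$ converges in $L^p(\Omega)$ to an element of $W^{s,p}(\Omega)$.
\end{prop}

\begin{proof}
(a) Extend $u$ to $\tilde u\in W^{s,p}(\R^m,\R^\nu)$. Since the regularization reproduces polynomials,
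\[
\br{u_{n+1}-u_n}_n(x)\lesssim\inf_{\deg \mathsf p\leq I}\ t_n^{-m}\int_{B(x,2t_n)}|\tilde u-\mathsf p| ,
\]
with a constant depending on $M$. The right side has finite $\|\cdot\|_*$ norm, by the characterization of $F^s_{p,\varrho}$ through local oscillations \cite[Theorem 3.5.1]{Tr}.

(b) The smooth atomic estimate of Frazier and Jawerth \cite{FJ} reads as follows. Suppose that for each dyadic cube $Q$, of side $l_Q\leq1$, the function $a_Q$ is supported in $3Q$ and satisfies $l_Q^i|D^ia_Q|\leq\lambda_Q$ for $i\leq I$. Then
\[
\Big\|\sum_Qa_Q\Big\|_{F^s_{p,\varrho}}\lesssim\Big\|\Big(\sum_Q(l_Q^{-s}\lambda_Q\mathbf 1_Q)^\varrho\Big)^{1/\varrho}\Big\|_{L^p}.
\]
No moment condition is needed, as $s>0$ and $p,\varrho>1$.

For each $n$, take the dyadic cubes of the largest side below $t_n/(10\sqrt m)$, and a standard partition of unity $(\phi_Q)$ with $\phi_Q$ supported in $2Q$. Extend $g_n$ from the convex set $\Om\cap3Q$ by Whitney's theorem, and multiply it by $\phi_Q$. This produces functions $a_Q$ whose sum is $g_n$ on $\Om$, with $\lambda_Q\lesssim\inf_Q\br{g_n}_n$. The atomic estimate then applies. The convergence in $L^p$ follows from $\|g_n\|_{L^p}\lesssim t_n^s$.
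\end{proof}

We finally recall the deformation theorem of Federer and Fleming \cite{FF}. Lipschitz chains are regarded as integral currents.

\begin{prop}\label{PropFF}
Let $z$ be a Lipschitz cycle in a subcomplex of the unit cubical grid of $\R^m$. Then $z=z_0+\partial y$, where $z_0$ is an integral cellular cycle and $y$ is an integral current, both supported in that subcomplex, and
\[
|z_0|+\operatorname{mass}(y)\leq c(m)\operatorname{mass}(z).
\]
\end{prop}

\end{document}
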